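\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F_0}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pb}{\mathbb P}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Decay estimates for a disk in a viscous fluid]
{A short proof of the decay estimates for a disk moving in a two-dimensional viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p$--$L^q$ estimates of Ervedoza, Hillairet and Lacave for the
linearized motion of a rigid disk in a planar viscous fluid. The large-time behavior comes from one
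energy estimate, which compares the resolvent with that of the whole plane. No decay result for the
exterior Stokes problem is used. The proof also shows that the gradient decays at the rate of the heat
equation for every finite exponent. We then recover the asymptotic profile of the linear flow and the
decay of small solutions of the nonlinear system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homogeneous rigid disk of radius $1$, mass $m>0$ and moment of inertia $\mathcal J=m/2$ moves in an
incompressible fluid of density $1$ and viscosity $\nu>0$ which fills the rest of the plane. In a frame
translating with its center, the disk occupies $B_0=B(0,1)$ and the fluid occupies
$\cF=\R^2\setminus\overline{B_0}$. The velocity $v$ and pressure $P$ of the fluid, and the linear and
angular velocities $\ell$, $\omega$ of the disk, satisfy
\begin{align}
&\partial_t v+((v-\ell)\cdot\nabla)v-\nu\Delta v+\nabla P=0 &&\text{in }(0,\infty)\times\cF,\label{NS}\\
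&\dv v=0 &&\text{in }(0,\infty)\times\cF,\label{div}\\
&v=\ell+\omega x^\perp &&\text{on }(0,\infty)\times\partial B_0,\\
&m\ell'=-\int_{\partial B_0}\Sigma n\dd s,\qquad
\mathcal J\omega'=-\int_{\partial B_0}x^\perp\cdot\Sigma n\dd s &&\text{in }(0,\infty),\label{Newton}
\end{align}
with $v\to0$ at infinity. Here $x^\perp=(-x_2,x_1)$, the normal $n$ points into the disk, and
$\Sigma=-P\,{\rm Id}+2\nu D(v)$, where $D(v)$ is the symmetric part of $\nabla v$. The linearized system
consists of \eqref{div}--\eqref{Newton} and
\begin{equation}\label{Stokes}
\partial_t v-\nu\Delta v+\nabla P=0\qquad\text{in }(0,\infty)\times\cF.
\end{equation}

T.~Takahashi and M.~Tucsnak \cite{TT} solved both systems in $L^2$. S.~Ervedoza, M.~Hillairet and
C.~Lacave \cite[Theorem 1.1]{EHL} then proved $L^p$--$L^q$ estimates for the linearized system, and built
their study of the long-time behavior on them. They split the velocity into angular modes. The modes $0$
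and $1$ are reduced to heat equations with dynamic boundary conditions, which are treated by extending
the work of A.~Munnier and E.~Zuazua \cite{MZ}. For the remainder they invoke the decay theorems of
W.~Dan and Y.~Shibata \cite{DS1,DS2} on the Stokes semigroup in a planar exterior domain, which rest on a
delicate expansion of the resolvent at the origin. Later works on the disk, such as \cite{LT,FH}, take
\cite[Theorem 1.1]{EHL} as their starting point.

In three dimensions, the corresponding estimates are due to S.~Ervedoza, D.~Maity and M.~Tucsnak
\cite{EMT}; see also \cite{Hishida}, and \cite{Jin,HJ} for slip conditions. The proofs in \cite{EMT,HJ}
go through the low-frequency behavior of the exterior Stokes resolvent, local energy decay and a cut-off
procedure. \emph{Our purpose is to prove the theorem of \cite{EHL} without any of these tools.}

\bigskip

We extend $v$ by $\ell+\omega x^\perp$ in $B_0$ and call the result $V$. Following \cite{TT,EHL}, set
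\[
\cL^p=\{V\in L^p(\R^2):\ \dv V=0\text{ in }\R^2,\ D(V)=0\text{ in }B_0\},\qquad 1\le p\le\infty.
\]
Every $V\in\cL^p$ equals a rigid field $\ell_V+\omega_Vx^\perp$ on $B_0$. We use the norm $\|\cdot\|_p$ of
$L^p(\R^2)$, which is equivalent to the one in \cite{EHL}. Let $S(t)$ be the semigroup of the linearized
system on $\cL^2$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $q\in(1,\infty)$. Then $S(t)$ extends from $\cL^2\cap\cL^q$ to a strongly continuous, bounded analytic
semigroup on $\cL^q$. For all $V_0\in\cL^q$ and $t>0$,
\begin{align}
\|S(t)V_0\|_p&\le C(\nu t)^{\frac1p-\frac1q}\|V_0\|_q &&\text{if }q\le p\le\infty,\label{LpLq}\\
\|\nabla S(t)V_0\|_p&\le C(\nu t)^{-\frac12+\frac1p-\frac1q}\|V_0\|_q &&\text{if }q\le p<\infty,\label{grad}
\end{align}
where $C$ depends only on $p$, $q$ and $m$.
\end{theorem}

This contains all of \cite[Theorem 1.1]{EHL}. There, \eqref{grad} is obtained when $p\le2$ or $\nu t<1$,
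and is otherwise replaced by the weaker bound $C(\nu t)^{-1/q}\|V_0\|_q$.

The idea is that a constant field is a rigid motion. Let $U^0$ solve the resolvent problem in the whole
plane. To make $U^0$ admissible for the fluid-disk problem, it suffices to make it \emph{constant} on
$B_0$, whereas a fixed obstacle would force it to vanish there. The cost is thus governed by $\nabla U^0$
rather than $U^0$. For a small spectral parameter $\lambda$ this gains a factor $|\lambda|^{1/2}$, and the
plain energy estimate is then enough to control the error in $L^p$. For large $\lambda$, the problem is a
three-dimensional perturbation of the problem with a fixed disk, which we reduce to the scalar Laplacian.

Several ingredients come from earlier work. The variational setting is that of \cite{TT}. Separating the
fixed-obstacle problem from the finite-dimensional motion of the body is a known device for large
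$\lambda$; see \cite{MT,EMT}. Cutting off a whole-space solution is standard in exterior domains, and
energy and duality arguments are used for decay estimates in \cite{MS,Hishida}. The origin of
Lemma~\ref{lem:fixed} is described before its proof.

\medskip

The remaining theorems of \cite{EHL} follow quickly. We include them for completeness; they play no part
in the proof of Theorem~\ref{thm:main}. The first one contains \cite[Theorem 1.2]{EHL}.

\begin{theorem}\label{thm:profile}
Let $V_0\in\cL^1\cap\cL^2$, and set
\[
\mathcal M=(m-\pi)\ell_{V_0},\qquad
U_{\mathcal M}(t,x)=\nabla^\perp\Big[\frac{1-e^{-|x|^2/4\nu t}}{2\pi|x|^2}\,\mathcal M\cdot x^\perp\Big].
\]
As $t\to\infty$, we have $\|S(t)V_0-U_{\mathcal M}(t)\|_p=o(t^{\frac1p-1})$ for every $p\in(1,\infty]$, and
$t\,\ell_{S(t)V_0}\to\mathcal M/(8\pi\nu)$. If also $|x|V_0\in L^1(\R^2)$, then $\omega_{S(t)V_0}=O(t^{-2})$.
\end{theorem}

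The second one contains \cite[Theorems 1.3 and 1.4]{EHL}. The estimates on $\ell_V$ stated there follow
from the case $p=\infty$.

\begin{theorem}\label{thm:NS}
There is an increasing function $\varepsilon_0:(1,2]\to(0,\infty)$, tending to $0$ at $1$, with the
following property. Let $q\in(1,2]$ and $V_0\in\cL^q\cap\cL^2$ with $\|V_0\|_2\le\varepsilon_0(q)$. Then,
for every $p\in[2,\infty]$, the weak solution $V$ of \eqref{NS}--\eqref{Newton} with datum $V_0$ satisfies
\begin{equation}\label{NSdecay}
\|V(t)\|_p\le Ct^{\frac1p-\frac1q}\qquad(t>0),
\end{equation}
and, for $t>2$,
\begin{equation}\label{NSclose}
\|V(t)-S(t)V_0\|_p\le Ct^{\frac1p-1}\times
\begin{cases}
1&\text{if }q<4/3,\\ \log t&\text{if }q=4/3,\\ t^{\frac32-\frac2q}&\text{if }q>4/3.
\end{cases}
\end{equation}
Here $C$ depends on $p,q,m,\nu$ and $V_0$.
\end{theorem}

Section~\ref{sec:prelim} sets up the resolvent problem and treats the fixed disk.
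Theorem~\ref{thm:main} is proved in Sections~\ref{sec:large}--\ref{sec:semigroup},
Theorem~\ref{thm:profile} in Section~\ref{sec:profile}, and Theorem~\ref{thm:NS} in Section~\ref{sec:NS}.
Section~\ref{sec:comments} discusses the gradient estimate and bodies of other shapes.

\bigskip

\noindent{\bf Notations.} After rescaling time and velocity, we take $\nu=1$. Fields are complex valued in
the resolvent estimates, and integrals with no specified domain are over $\R^2$. We write
$\nabla^\perp=(-\partial_2,\partial_1)$, and $\Pb$ is the Leray projector of the \emph{whole plane}. The
density $\rho$ equals $m/\pi$ on $B_0$ and $1$ on $\cF$. We fix $\chi\in C_c^\infty(B_2)$ equal to $1$ near
$\overline{B_0}$, where $B_2=B(0,2)$. The parameter $\lambda$ always belongs to
\[
\Lambda=\{\lambda\in\C\setminus\{0\}:\ |\arg\lambda|\le 3\pi/4\},
\qquad\text{and}\qquad
\|U\|_{\lambda,p}=|\lambda|^{1/2}\|U\|_p+\|\nabla U\|_p .
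\]
Constants never depend on $\lambda$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Variational formulation}
Let $\cH=\cL^2\cap H^1(\R^2)$ and $\cH_0=\{U\in\cH:\ U=0\text{ on }B_0\}$. Equip $\cL^2$ with the scalar
product $\int\rho\,U\cdot\overline\Phi$. As in \cite{TT}, $S(t)=e^{-tA}$, where $A$ is the nonnegative
self-adjoint operator associated with the closed form
\[
2\int_{\cF}D(U):D(\overline\Phi)=\int\nabla U:\nabla\overline\Phi,\qquad U,\Phi\in\cH .
\]
For $U,\Phi\in H^1(\R^2)$ put
\[
a_\lambda(U,\Phi)=\lambda\int\rho\,U\cdot\overline\Phi+\int\nabla U:\nabla\overline\Phi .
\]
Since $|\lambda a+b|\ge\cos(3\pi/8)(|\lambda|a+b)$ for $a,b\ge0$, we have
\begin{equation}\label{coercive}
|a_\lambda(U,U)|\ge c\|U\|_{\lambda,2}^2,\qquad
|a_\lambda(U,\Phi)|\le C\|U\|_{\lambda,2}\|\Phi\|_{\lambda,2}.
\end{equation}
By the Lax--Milgram lemma, each $F\in L^2(\R^2)$ determines a unique $R_\lambda F\in\cH$ such that
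\[
a_\lambda(R_\lambda F,\Phi)=\int F\cdot\overline\Phi\qquad\text{for all }\Phi\in\cH .
\]
The adjoint of $R_\lambda$ in the unweighted space $L^2(\R^2)$ is $R_{\bar\lambda}$. Moreover
$R_\lambda F=(\lambda+A)^{-1}\Pb_\rho(F/\rho)$, where $\Pb_\rho$ is the orthogonal projector of
$L^2(\rho\dd x)$ onto $\cL^2$.

For a rigid field $\ell+\omega x^\perp$, the field
\begin{equation}\label{Xi}
\Xi=\nabla^\perp\big[\chi\,(\ell\cdot x^\perp+\tfrac12\omega|x|^2)\big]
\end{equation}
is a smooth, compactly supported, divergence-free extension from $B_0$. Each of its Sobolev norms is at
most $C(|\ell|+|\omega|)$.

\subsection{Classical estimates}
Let $1<p<\infty$. Besides M.~Riesz's theorem on Fourier series, we use four textbook facts.

\smallskip
\noindent(a) \emph{The whole plane.} Set $R^0_\lambda=(\lambda-\Delta)^{-1}\Pb$. By Mikhlin's multiplier
theorem, $\Pb$ is bounded on $L^p(\R^2)$ and
\begin{equation}\label{whole}
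|\lambda|^{1/2}\|R^0_\lambda F\|_{\lambda,p}+\|\nabla^2R_\lambda^0F\|_p\le C\|F\|_p .
\end{equation}

\noindent(b) \emph{The scalar Dirichlet Laplacian.} If $|\lambda|\ge1$, $g\in L^2\cap L^p(\cF)$, and
$w\in H^1_0(\cF)$ solves $\lambda w-\Delta w=g$, then $w$, extended by zero, satisfies
\begin{equation}\label{scalar}
\|w\|_{\lambda,p}\le C|\lambda|^{-1/2}\|g\|_{L^p(\cF)} .
\end{equation}
This combines the analyticity, of angle $\pi/2$, of the Dirichlet heat semigroup
\cite[Chapters 6--7]{Ouhabaz} with the $W^{2,p}$ estimate for the Laplacian \cite[Section 3.1]{Lunardi}.

\smallskip
\noindent(c) \emph{The Gagliardo--Nirenberg inequality in $\R^2$.} For exponents $q,r,s\in(1,\infty]$ and
$0\le\vartheta<1$,
\begin{equation}\label{GN}
\|U\|_r\le C\|U\|_q^{1-\vartheta}\|\nabla U\|_s^{\vartheta}
\qquad\text{if }\ \frac1r=\frac{1-\vartheta}q+\vartheta\Big(\frac1s-\frac12\Big).
\end{equation}
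When $s=q$, this applies as soon as $0\le\frac1q-\frac1r<\frac12$, with $\vartheta=\frac2q-\frac2r$.

\smallskip
\noindent(d) \emph{Density.} A divergence-free field in $L^p(\cF)$ with zero normal trace is a limit in
$L^p$ of divergence-free fields in $C_c^\infty(\cF)$ \cite[Theorem III.2.3]{Galdi}. Subtracting the
extension \eqref{Xi}, we see that $\cL^2\cap C_c^\infty(\R^2)$ is dense in $\cL^p$.

\subsection{The fixed disk at high frequency}
The next lemma is classical for all smooth exterior domains \cite{FS}. For the disk it has a direct proof,
which is an analogue of S.~Ukai's reduction in the half-space \cite{Ukai}. The angular modes of the scalar
unknowns below are essentially the functions $z_k$ used in $L^2$ in \cite[Section 3.6]{EHL}. M.~Riesz's
theorem lets us treat them all at once in $L^p$.

\begin{lemma}\label{lem:fixed}
Let $1<p<\infty$, $|\lambda|\ge1$ and $f\in L^2\cap L^p(\R^2)$. The solution $u\in\cH_0$ of
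\begin{equation}\label{fixed}
a_\lambda(u,\Phi)=\int f\cdot\overline\Phi\qquad\text{for all }\Phi\in\cH_0
\end{equation}
satisfies $\|u\|_{\lambda,p}\le C|\lambda|^{-1/2}\|f\|_p$.
\end{lemma}

\begin{proof}
Replacing $f$ by $\Pb f$, we may assume that $\dv f=0$. Write $z=x_1+ix_2=re^{i\theta}$, and
$g^\pm=g_1\pm ig_2$ for a vector field $g$. Then
\begin{equation}\label{CR}
2\partial_zg^+=\dv g+i\curl g,\qquad 2\partial_{\bar z}g^-=\dv g-i\curl g .
\end{equation}
Let $\Pi_{\le j}$ and $\Pi_{\ge j}$ keep the angular modes $e^{ik\theta}$ with $k\le j$ and $k\ge j$
respectively. They commute with $\Delta$, $\partial_r$ and $\partial_\theta$, and they are bounded on
$L^p(\R^2)$ by M.~Riesz's theorem applied on each circle.

{\bf Step 1: removing the pressure.} The distribution $h=f-\lambda u+\Delta u$ is divergence free in $\cF$.
It is also curl free there, by \eqref{fixed} with $\Phi\in\nabla^\perp C_c^\infty(\cF)$. By \eqref{CR},
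$h^-$ is holomorphic and $h^+$ is antiholomorphic for $|z|>1$. If $\eta$ is a radial mollifier supported in
the unit ball, the mean value property gives $h=(f-\lambda u)*\eta+u*\Delta\eta$ for $|z|>2$, so $h$ is
square integrable on that set. Hence the Laurent series have the form
\[
h^+=\sum_{k\ge2}c_k\bar z^{-k},\qquad h^-=\sum_{k\ge2}c_k'z^{-k},
\]
and $\Pi_{\le1}h^+=\Pi_{\ge0}h^-=0$. The functions $w=\Pi_{\le1}u^+$ and $\tilde w=\Pi_{\ge0}u^-$ belong to
$H^1_0(\cF)$ and therefore solve
\[
(\lambda-\Delta)w=\Pi_{\le1}f^+,\qquad(\lambda-\Delta)\tilde w=\Pi_{\ge0}f^-\qquad\text{in }\cF .
\]
By \eqref{scalar}, $\|w\|_{\lambda,p}+\|\tilde w\|_{\lambda,p}\le C|\lambda|^{-1/2}\|f\|_p$.

{\bf Step 2: recovering $u$.} If $g,\tilde g\in H^1(\R^2)$ and $\partial_zg=-\partial_{\bar z}\tilde g$, then
$g$ and $\tilde g$ are obtained from each other by the Fourier multipliers
$-\big(\frac{\xi_1+i\xi_2}{\xi_1-i\xi_2}\big)^{\pm1}$. These are bounded on $L^p$ and commute with $\nabla$,
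so $\|g\|_{\lambda,p}$ and $\|\tilde g\|_{\lambda,p}$ are comparable. Now $\dv u=0$ reads
$\partial_zu^+=-\partial_{\bar z}u^-$ in $\R^2$. The operator $\partial_z$ lowers each mode by one, and
$\partial_{\bar z}$ raises it by one. Applying $\Pi_{\ge1}$ thus gives
$\partial_z(u^+-w)=-\partial_{\bar z}\tilde w$. Consequently
\[
\|u^-\|_{\lambda,p}\le C\|u^+\|_{\lambda,p}\le C\big(\|w\|_{\lambda,p}+\|\tilde w\|_{\lambda,p}\big).\qedhere
\]
\end{proof}

\section{Study of the linearized system}

Theorem~\ref{thm:main} rests on the following resolvent estimate.

\begin{proposition}\label{prop:res}
Let $1<p<\infty$. For all $\lambda\in\Lambda$ and $F\in L^2\cap L^p(\R^2)$,
\begin{align}
\|R_\lambda F\|_{\lambda,p}&\le C|\lambda|^{-1/2}\|F\|_p,\label{res}\\
\|R_\lambda F-R^0_\lambda F\|_p&\le C|\lambda|^{-1/2}\|F\|_p.\label{diff}
\end{align}
\end{proposition}

In the proof we write $U=R_\lambda F$ and $U^0=R^0_\lambda F$.

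\subsection{Proof of Proposition~\ref{prop:res} for $|\lambda|\ge1$}\label{sec:large}
Let $\Xi$ be the extension \eqref{Xi} of $U|_{B_0}$, and let $\kappa=|\ell_U|+|\omega_U|$. Let $u$ solve
\eqref{fixed} with $f=F$, and put $Y=U-u$. Then $a_\lambda(Y,\cdot)$ vanishes on $\cH_0$, and
$Y-\Xi\in\cH_0$. By \eqref{coercive} and Lemma~\ref{lem:fixed},
\begin{align*}
c|\lambda|\kappa^2\le|a_\lambda(Y,Y)|=|a_\lambda(Y,\Xi)|
&=\Big|\int F\cdot\overline\Xi-a_\lambda(u,\Xi)\Big|\\
&\le C\kappa\big(\|F\|_p+|\lambda|\|u\|_p+\|\nabla u\|_p\big)\le C\kappa\|F\|_p .
\end{align*}
So $|\lambda|\kappa\le C\|F\|_p$, and $\|\Xi\|_{\lambda,p}\le C|\lambda|^{-1/2}\|F\|_p$. The field
$U-\Xi\in\cH_0$ solves \eqref{fixed} with $f=F-\lambda\rho\Xi+\Delta\Xi$, and $\|f\|_p\le C\|F\|_p$. A second
application of Lemma~\ref{lem:fixed} gives \eqref{res}. Since $|\lambda|\ge1$, \eqref{diff} follows from
\eqref{res} and \eqref{whole}.\qed

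\subsection{Proof of Proposition~\ref{prop:res} for $|\lambda|\le1$}\label{sec:small}
Let $b$ be the mean of $U^0$ over $B_2$. Write $U^0-b=\nabla^\perp\psi$ in $B_2$, where $\psi$ has mean
zero, and set $E=\nabla^\perp(\chi\psi)$. Then $U^0-E$ is divergence free and equals the constant $b$ on
$B_0$. Poincar\'e's inequality, applied to $\psi$ and to $U^0-b$, together with \eqref{whole}, gives
\begin{equation}\label{E}
\|E\|_{H^1}\le C\|\nabla U^0\|_{L^2(B_2)},\qquad
\|E\|_{W^{2,p}}\le C\|\nabla U^0\|_{W^{1,p}(B_2)}\le C|\lambda|^{-1/2}\|F\|_p .
\end{equation}
The field $Y=U-U^0+E$ belongs to $\cH$. Subtracting the equations of $U$ and $U^0$, we get
\begin{equation}\label{Y}
a_\lambda(Y,\Phi)=a_\lambda(E,\Phi)+\lambda\int_{B_0}(1-\rho)\,U^0\cdot\overline\Phi
\qquad\text{for all }\Phi\in\cH .
\end{equation}

{\bf Step 1: proof of \eqref{diff} for $p>2$.} By \eqref{whole}, and \eqref{GN} with
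$(r,q,s)=(\infty,p,p)$ applied to $U^0$ and $\nabla U^0$, we have
$\|U^0\|_{\lambda,\infty}\le C|\lambda|^{\frac1p-\frac12}\|F\|_p$. Take $\Phi=Y$ in \eqref{Y}. By
\eqref{coercive} and \eqref{E},
\[
\|Y\|_{\lambda,2}\le C\big(\|\nabla U^0\|_{L^2(B_2)}+|\lambda|^{1/2}\|U^0\|_{L^2(B_0)}\big)
\le C|\lambda|^{\frac1p-\frac12}\|F\|_p .
\]
Using \eqref{GN} again,
\[
\|Y\|_p\le C\|Y\|_2^{\frac2p}\|\nabla Y\|_2^{1-\frac2p}\le C|\lambda|^{-\frac1p}\|Y\|_{\lambda,2}
\le C|\lambda|^{-1/2}\|F\|_p .
\]
As $U-U^0=Y-E$, this and \eqref{E} prove \eqref{diff}.

{\bf Step 2: proof of \eqref{diff} for $p\le2$.} The adjoint of $R_\lambda-R^0_\lambda$ is
$R_{\bar\lambda}-R^0_{\bar\lambda}$. So the case $p<2$ follows from Step 1 by duality, and the case $p=2$
by interpolation.

{\bf Step 3: proof of \eqref{res}.} Let $1<p<\infty$. By \eqref{diff} and \eqref{E},
$\|Y\|_p\le C|\lambda|^{-1/2}\|F\|_p$. Identity \eqref{Y} says that $Y=R_1H$, where
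\[
H=(1-\lambda)\rho Y+\lambda\rho E-\Delta E+\lambda(1-\rho)U^0\in L^2(\R^2).
\]
By \eqref{whole} and \eqref{E}, $\|H\|_p\le C|\lambda|^{-1/2}\|F\|_p$. Section~\ref{sec:large}, applied with
$\lambda=1$, gives $\|Y\|_{W^{1,p}}\le C|\lambda|^{-1/2}\|F\|_p$. Each of the three terms of $U=U^0-E+Y$ now
satisfies the bound \eqref{res}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:semigroup}
For $F\in L^2(\R^2)$ put $T(t)F=S(t)\Pb_\rho(F/\rho)$, so that $S(t)V_0=T(t)(\rho V_0)$ for $V_0\in\cL^2$.
If $\Gamma_t$ is the boundary of $\{\lambda\in\Lambda:|\lambda|\ge1/t\}$, oriented upwards, then
\[
T(t)F=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}R_\lambda F\dd\lambda,\qquad
e^{t\Delta}\Pb F=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}R^0_\lambda F\dd\lambda .
\]
By scaling, $\int_{\Gamma_t}|e^{\lambda t}||\lambda|^{-\alpha}|{\rm d}\lambda|=C_\alpha t^{\alpha-1}$.
Proposition~\ref{prop:res} therefore yields, for $1<q<\infty$, $F\in L^2\cap L^q$ and $t>0$,
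\begin{gather}
\|T(t)F\|_q+t^{1/2}\|\nabla T(t)F\|_q+t\|\partial_tT(t)F\|_q\le C\|F\|_q,\label{Tq}\\
\|T(t)F-e^{t\Delta}\Pb F\|_q\le Ct^{-1/2}\|F\|_q .\label{Tdiff}
\end{gather}
By density, $S(t)$ extends to a bounded semigroup on $\cL^q$. If $V_0\in\cL^2\cap C_c^\infty$, then as
$t\to0$ the difference $S(t)V_0-V_0$ tends to $0$ in $L^2$ and stays bounded in every $L^r$, $1<r<\infty$.
By H\"older's inequality it tends to $0$ in $L^q$. The semigroup is thus strongly continuous, and it is
bounded analytic by the estimate on $\partial_tT(t)$.

If $0\le\frac1q-\frac1p<\frac12$, then \eqref{LpLq} follows from \eqref{Tq} and \eqref{GN} with $s=q$,
$r=p$. In general $\frac1q-\frac1p<1$, and we apply this case twice, writing $S(t)=S(t/2)S(t/2)$ and passing
through the exponent $r<\infty$ given by $\frac2r=\frac1p+\frac1q$. Finally, for $p<\infty$, \eqref{Tq}
gives $\|\nabla S(t)V_0\|_p\le Ct^{-1/2}\|S(t/2)V_0\|_p$, and \eqref{grad} follows from \eqref{LpLq}.\qed

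\subsection{Dual estimates}
The following statement covers \cite[Corollaries 3.10 and 3.11]{EHL}.

\begin{corollary}\label{cor:div}
Let $1<q<\infty$ and $q\le p\le\infty$. For all matrix fields $G\in L^q(\R^2)$ and all $t>0$,
\begin{equation}\label{dual}
\|T(t)\dv G\|_p\le Ct^{-\frac12+\frac1p-\frac1q}\|G\|_q ,
\end{equation}
where $T(t)\dv$ is defined by density from $G\in C_c^\infty(\R^2)$.
\end{corollary}

\begin{proof}
The operator $T(t)$ is self-adjoint in $L^2(\R^2)$. So the case $p=q$ is dual to the gradient bound in
\eqref{Tq} with the conjugate exponent. For $p>q$, use $T(t)=S(t/2)T(t/2)$ and \eqref{LpLq}.
\end{proof}

\subsection{Asymptotic profile: proof of Theorem~\ref{thm:profile}}\label{sec:profile}
Let $F=\rho V_0$ and $Z(t)=S(t)V_0-e^{t\Delta}\Pb F$. Let $1<r<2$. By \eqref{Tdiff},
$\|Z(t)\|_r\le Ct^{-1/2}=o(t^{\frac1r-1})$. By \eqref{grad} and its analogue for the heat equation,
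$\|\nabla Z(t)\|_4\le Ct^{-\frac14-\frac1r}$. Inequality \eqref{GN} with $\vartheta=4/(4+r)$ then gives
\[
\|Z(t)\|_\infty\le Ct^{-\frac1r-\frac r{2(4+r)}},
\]
which is $o(t^{-1})$ for $r$ close to $1$. By H\"older's inequality, $\|Z(t)\|_p=o(t^{\frac1p-1})$ for all
$p\in(1,\infty]$.

An integrable divergence-free field has integral zero, so $\int F=\int_{B_0}(\rho-1)V_0=\mathcal M$. The
operator $e^{t\Delta}\Pb$ is the convolution with the Oseen kernel $K_t(x)=t^{-1}K_1(x/\sqrt t)$, where
$K_1$ is smooth and $O(|x|^{-2})$, and $K_t\mathcal M=U_{\mathcal M}(t)$. By dominated convergence,
\[
t^{1-\frac1p}\|K_t*F-K_t\mathcal M\|_p\le\int|F(y)|\,\|K_1(\cdot-y/\sqrt t)-K_1\|_p\dd y\longrightarrow0 .
\]
This proves the first assertion. For the second, take $p=\infty$, average over $B_0$, and use
$K_1(0)={\rm Id}/(8\pi)$.

For the angular velocity we pass to four dimensions, as in \cite{EHL}. The semigroup commutes with the
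rotations $V\mapsto Q^{-1}V(Q\,\cdot)$. Averaging over $Q$ preserves $\omega_V$ and does not increase
$\int|x||V|$. So we may assume that $S(t)V_0=\Omega(t,|x|)x^\perp$, where $\Omega=\omega_{S(t)V_0}$ for
$|x|<1$. For such fields,
\[
\int\rho|V|^2=2\pi\int_0^\infty\rho\,|\Omega|^2r^3\dd r,\qquad
\int|\nabla V|^2=2\pi\int_0^\infty|\partial_r\Omega|^2r^3\dd r .
\]
Thus $\Omega$ evolves by the form $\int_{\R^4}|\nabla\Omega|^2$ in $L^2(\R^4,\rho\dd x)$, restricted to radial
functions that are constant on the unit ball. This class is stable under truncation, so the form is a
Dirichlet form. It inherits from $\R^4$ Nash's inequality
$\|\Omega\|_2^3\le C\|\nabla\Omega\|_2^2\|\Omega\|_1$. For a Dirichlet form, this inequality implies that
the semigroup maps $L^1$ to $L^\infty$ with norm at most $Ct^{-2}$ \cite[Section 2.4]{Davies}. Hence
$|\omega_{S(t)V_0}|\le Ct^{-2}\int_0^\infty|\Omega(0,r)|r^3\dd r\le Ct^{-2}\int|x||V_0|$.\qed

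\section{Long-time behavior for the nonlinear system}\label{sec:NS}

We use the following results of \cite{TT}. For $V_0\in\cL^2$, system \eqref{NS}--\eqref{Newton} has a unique
weak solution $V\in L^\infty(0,\infty;\cL^2)\cap L^2_{\rm loc}([0,\infty);\cH)$. Its energy $\int\rho|V|^2$
is nonincreasing, and $V\in C([0,\infty);\cH)$ if $V_0\in\cH$.

Since $(v-\ell)\cdot n=0$ on $\partial B_0$, the weak formulation reads
\[
\frac{\rm d}{{\rm d}t}\int\rho V\cdot\Phi+\int\nabla V:\nabla\Phi=\int G:\nabla\Phi\quad(\Phi\in\cH),
\qquad G=\mathbf 1_{\cF}\,V\otimes(V-\ell_V).
\]
By \eqref{GN}, $G\in L^2_{\rm loc}([0,\infty);L^2(\R^2))$, so Duhamel's formula holds:
\begin{equation}\label{Duhamel}
V(t)=S(t)V_0-\int_0^tT(t-s)\dv G(s)\dd s,\qquad\text{with }|G|\le2\|V\|_\infty|V| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
We use the weighted norms of T.~Kato \cite{Kato}, as in \cite{EHL}, but as a priori bounds. Let
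$\varepsilon=\|V_0\|_2$, so that $\|V(t)\|_2\le C\varepsilon$.

{\bf Step 1: a bound in $L^\infty$.} Assume first that $V_0\in\cH$. Then $V_0\in L^4$ and
$G\in C([0,\infty);L^4)$. By \eqref{Duhamel}, \eqref{LpLq} and \eqref{dual}, the function
$N(\tau)=\sup_{0<t\le\tau}t^{1/2}\|V(t)\|_\infty$ is finite, continuous, and tends to $0$ with $\tau$. Since
$\|G\|_4\le C\varepsilon^{1/2}\|V\|_\infty^{3/2}$, the same estimates give
\[
N\le C\varepsilon+C\varepsilon^{1/2}N^{3/2}\int_0^1(1-s)^{-\frac34}s^{-\frac34}\dd s .
\]
By continuity, $N\le2C\varepsilon$ for all $\tau$ if $\varepsilon$ is small enough. For a general small datum
in $\cL^2$, apply this bound from a time $s\in(t/2,3t/4)$ at which $V(s)\in\cH$. By uniqueness and the decay
of the energy,
\begin{equation}\label{restart}
\|V(t)\|_\infty\le Ct^{-1/2}\|V(t/2)\|_2\le C\varepsilon t^{-1/2}\qquad(t>0).
\end{equation}

{\bf Step 2: proof of \eqref{NSdecay}.} The quantity
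$N_q(\tau)=\sup_{0<t\le\tau}t^{\frac1q-\frac12}\|V(t)\|_2$ is finite. By \eqref{restart},
$\|G(s)\|_2\le C\varepsilon N_q(\tau)s^{-1/q}$ for $s\le\tau$. So \eqref{Duhamel} and \eqref{dual} give
\[
N_q\le C_q\|V_0\|_q+C\varepsilon\beta(q)N_q,\qquad\beta(q)=\int_0^1(1-s)^{-\frac12}s^{-\frac1q}\dd s,
\]
with $C$ independent of $q$. The function $\beta$ is decreasing and tends to $\infty$ as $q\to1$. Choose
$\varepsilon_0(q)=c/\beta(q)$ with $c$ small. Then Step 1 applies and $N_q\le2C_q\|V_0\|_q$, which is
\eqref{NSdecay} for $p=2$. The case $p=\infty$ follows from \eqref{restart}, and the others from H\"older's
inequality.

{\bf Step 3: proof of \eqref{NSclose}.} Let $r=\min(p,4)$. We now have
\[
\|G(s)\|_2\le C\min\big(s^{-\frac12},s^{\frac12-\frac2q}\big),\qquad\|G(s)\|_r\le Cs^{\frac1r-\frac2q}.
\]
In \eqref{Duhamel}, apply \eqref{dual} with the first bound for $s<t/2$ and with the second for $s>t/2$. As
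$\frac12+\frac1r-\frac1p<1$, we obtain
\[
\|V(t)-S(t)V_0\|_p\le Ct^{\frac1p-1}\int_0^{t/2}\min\big(s^{-\frac12},s^{\frac12-\frac2q}\big)\dd s
+Ct^{\frac1p+\frac12-\frac2q},
\]
which gives \eqref{NSclose}.
\end{proof}

\section{Further comments}\label{sec:comments}

\noindent\emph{On the gradient estimate.} By analogy with a fixed obstacle \cite{MS}, it was suggested in
\cite[Section 5]{EHL} that the rate $t^{-1/q}$ for $p>2$ and large $t$ is likely to be optimal. Estimate
\eqref{grad} shows that it is not. The same question for the three-dimensional fluid-structure semigroup is
raised in \cite[Remark 2.1]{HJ}; we do not treat it here.

\medskip

\noindent\emph{Other shapes and densities.} Let $B_0$ be any smooth bounded domain with connected exterior,
placed so that $\overline{B_0}\subset B_2$. Let its density $\rho$ be bounded between two positive constants,
with center of mass at the origin, and set $m=\int_{B_0}\rho$ and $\mathcal J=\int_{B_0}\rho|x|^2$. The
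linearized system and its variational formulation are unchanged. The proof of Theorem~\ref{thm:main} used
the shape of $B_0$ only in Lemma~\ref{lem:fixed}. For a smooth exterior domain, R.~Farwig and H.~Sohr
\cite[Theorem 1.2]{FS} show that the solution of \eqref{fixed} satisfies
\[
|\lambda|\|u\|_{L^p(\cF)}+\|\nabla^2u\|_{L^p(\cF)}\le C\|f\|_{L^p(\cF)}\qquad(\lambda\in\Lambda,\ |\lambda|\ge1),
\]
and the lemma follows by interpolation. Theorem~\ref{thm:main} and Corollary~\ref{cor:div} therefore hold for
all such bodies, with constants depending on $B_0$ and $\rho$. This case was left open in
\cite[Section 5]{EHL}.

\medskip

\noindent\emph{On the nonlinear system.} For $q<2$, G.~Ferriere and M.~Hillairet \cite{FH} obtain the decay
of $\|V(t)\|_p$, $2<p<\infty$, and of $\ell_V$ without a smallness assumption, using
\cite[Theorem 1.1]{EHL}. For a body that is not a disk, the equations in the body frame contain the term
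$\omega x^\perp\cdot\nabla v$, and Section~\ref{sec:NS} does not apply.

\end{document}
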